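\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\M}{{\mathcal M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{On transferring algebraic properties between definable groups and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Krupi\'nski's theorem transferring algebraic properties from the groups definable in a first order structure to the rings definable in it. All three parts of the theorem follow from one lemma on elementary matrices, and the assumption that the ring has an identity or finite characteristic is no longer needed. We also give a short, self-contained proof of his partial converse for $\omega$-categorical structures.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

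Structure theorems in model-theoretic algebra often come in pairs, one for groups and one for rings. Krupi\'nski \cite[Theorem 2.1]{Kr} gave a reason for this: if the groups definable in a structure are close to being solvable or abelian, then the definable rings are close to being nilpotent or null. Our aim is to simplify the proof of this theorem.

The theorem has three parts, and \cite{Kr} gives a separate argument for each. Part (i), which is repeated in \cite{DK}, uses $GL_3$, a reduction to rings with identity, and Ramsey's theorem. Parts (ii) and (iii) use $UT_3$ and $UT_4$, in the spirit of Mal'cev's correspondence \cite{Mal}. There one projects a finite index subgroup to the entries next to the diagonal and computes with matrices whose other entries are unknown. The outcome is a subring, from which an ideal is extracted by Lewin's lemma \cite[Lemma 1]{Le}.

In Section 2, we construct one ideal which serves in all three parts. The observation behind it is that a normal subgroup of the unitriangular group behaves like a normal subgroup of the general linear group, provided that we look at entries at least three steps above the diagonal. With matrices large enough to make three such jumps, parts (ii) and (iii) are read off from a single displayed line. The only matrix computation is the classical commutator formula for elementary matrices, and neither Ramsey's theorem nor Lewin's lemma is used. The idea of applying this formula to the elementary matrices of a normal subgroup, and the induction along the derived series, are taken from the proof of part (i) in \cite{Kr}.

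In Section 3, we reprove the partial converse \cite[Theorem 3.15]{Kr}, an $\omega$-categorical analogue of \cite[Theorem 3.5]{KW}. Its original proof modifies Macpherson's proof of \cite[Theorem 1.2]{Ma}, and it relies on that paper for a result on coprime representations and for the concluding argument. We keep from \cite{Kr} the idea of interpreting a ring on a cyclic module. Reducing this ring modulo its nilradical makes the representation theory unnecessary. For a deeper analysis of solvable, $\omega$-categorical groups, which we do not use, see \cite{AM}.

\section{Preliminaries}

Rings are associative, possibly non-commutative and possibly without identity. For additive subgroups $A,B$ of a ring, $AB$ is the additive subgroup generated by the products $ab$ with $a\in A$ and $b\in B$; powers $A^n$ are understood accordingly. Commutators are $[x,y]=xyx^{-1}y^{-1}$, and $H^{(m)}$ is the $m$-th derived subgroup of $H$. Definability allows parameters.

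A group is solvable-by-finite [nilpotent-by-finite, abelian-by-finite] if some normal subgroup of finite index is solvable [nilpotent, abelian]. It is (finite central)-by-abelian-by-finite if some normal subgroup $H$ of finite index has $[H,H]$ finite and central in $H$. A ring is nilpotent-by-finite [null-by-finite] if some ideal $I$ of finite index satisfies $I^n=0$ for some $n$ [$I^2=0$]. It is (finite null)-by-null-by-finite if some ideal $I$ of finite index has $I^2$ finite and $I^3=0$; that is, $I$ is null modulo a finite ideal which annihilates $I$ on both sides.

Let $R$ be any ring. The $n\times n$ matrices over $R$ form a monoid under the circle operation $P\circ Q=P+Q+PQ$. We write its elements as $1+P$, with a formal identity matrix $1$, so that $\circ$ becomes the usual multiplication. By $GL_n(R)$ we mean the group of units of this monoid. (When $R$ has an identity, this is isomorphic to the usual general linear group. Compare the group used in \cite[Section 2]{DK}.) The elements $1+P$ with $P$ strictly upper triangular form the nilpotent subgroup $UT_n(R)$. Since the formal $1$ is only notation, both groups are definable in the ring $R$.

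For $i\ne j$ and $a\in R$, let $t_{ij}(a)=1+P$, where $P$ has $a$ in position $(i,j)$ and zeros elsewhere. Then $t_{ij}\colon R^+\to GL_n(R)$ is an injective homomorphism, and for distinct $i,k,j$,
\begin{equation*}\tag{$*$}
[t_{ik}(a),t_{kj}(b)]=t_{ij}(ab).
\end{equation*}
Indeed, write $t_{ik}(a)=1+P$ and $t_{kj}(b)=1+Q$. As $QP=Q^2=0$, we have $(1+P)(1+Q)=(1+PQ)(1+Q)(1+P)$, and $1+PQ=t_{ij}(ab)$.

For the topological version, let $(X,G)$ be a compact $G$-space, so that a Polish group $G$ acts continuously and faithfully on a compact Hausdorff space $X$. The sorts of $X^{teq}$ are the quotients of finite powers of $X$ by closed, $G$-invariant equivalence relations. A subset of a power of $X$, or of a sort, is $*$-closed if it is closed and invariant under the pointwise stabilizer of a finite subset of $X$. A group or ring is $*$-closed if its universe and the graphs of its operations are.

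In Section 3, we need the following consequence of the Ryll-Nardzewski theorem.

\begin{fact}\label{RN}
Let $\M$ be $\omega$-categorical and $B\subseteq\M^{eq}$ finite. Each finite product of sorts of $\M^{eq}$ has only finitely many $B$-definable subsets. Hence any union of such subsets equals a finite subunion, and so it is $B$-definable.
\end{fact}

As in \cite{Kr}, a group definable in an $\omega$-categorical structure has a connected component if among its definable subgroups of finite index there is a smallest one. The group is connected if it has no proper definable subgroup of finite index. A connected component is itself connected.

\section{General context}

Let $\M$ be an arbitrary first order structure. The following is \cite[Theorem 2.1]{Kr}, except that there the ring in (i) is required to have an identity or finite characteristic.

\begin{theorem}\label{main}
Let $R$ be a ring definable in $\M$.\\
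(i) If all groups definable in $\M$ are solvable-by-finite, then $R$ is nilpotent-by-finite.\\
(ii) If all nilpotent groups definable in $\M$ are abelian-by-finite, then $R$ is null-by-finite.\\
(iii) If all nilpotent groups definable in $\M$ are (finite central)-by-abelian-by-finite, then $R$ is (finite null)-by-null-by-finite.
\end{theorem}

For a subgroup $H$ of $GL_n(R)$ and $i\ne j$, put
$$H_{ij}=\{a\in R: t_{ij}(a)\in H\}.$$
This is a subgroup of $R^+$, and $t_{ij}$ embeds it in $H$. By $(*)$, for any subgroups $H,K$ and distinct $i,k,j$,
\begin{equation*}\tag{$**$}
H_{ik}\,K_{kj}\subseteq [H,K]_{ij}.
\end{equation*}

\begin{lemma}\label{ideal}
Let $\Gamma$ be $GL_{10}(R)$ [or $UT_{10}(R)$], and let $H$ be a normal subgroup of finite index in $\Gamma$. Then $R$ has an ideal $I$ of finite index such that $I\subseteq H_{ij}$ whenever $i\ne j$ [whenever $j-i\geq 3$, respectively].
\end{lemma}
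{\em Proof.} For $i\ne j$ [$i<j$], we have $\Gamma_{ij}=R$, and $H_{ij}$ is the kernel of a homomorphism from $R^+$ to the finite group $\Gamma/H$. So the intersection $A$ of all these $H_{ij}$ has finite index in $R^+$. Therefore, so does the ideal generated by $A$,
$$I=A+RA+AR+RAR.$$
Given $i,j$ as in the statement, choose $k,l$ so that $i,k,l,j$ are distinct [so that $i<k<l<j$]. We have $A\subseteq H_{ij}$. Since $[\Gamma,H]\leq H$, formula $(**)$ gives
\begin{gather*}
RA\subseteq \Gamma_{ik}H_{kj}\subseteq H_{ij},\qquad AR\subseteq H_{ik}\Gamma_{kj}\subseteq H_{ij},\\
RAR\subseteq \Gamma_{ik}H_{kl}\Gamma_{lj}\subseteq H_{il}\Gamma_{lj}\subseteq H_{ij}.
\end{gather*}
Thus, $I\subseteq H_{ij}$. \hfill $\blacksquare$\\

\noindent
{\em Proof of Theorem \ref{main}.} Let $\Gamma=GL_{10}(R)$ in (i), and $\Gamma=UT_{10}(R)$ in (ii) and (iii). Take a finite index normal subgroup $H$ of $\Gamma$ given by the hypothesis, and the ideal $I$ given by Lemma \ref{ideal}.

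In (i), induction on $m$ using $(**)$ yields $I^{2^m}\subseteq (H^{(m)})_{ij}$ for all $i\ne j$. As $H$ is solvable, $I$ is nilpotent.

In (ii) and (iii), $I$ is contained in $H_{1,4}$, $H_{4,7}$ and $H_{7,10}$. So, by $(**)$,
$$I^2\subseteq [H,H]_{1,7}\quad\mbox{and}\quad I^3\subseteq [[H,H],H]_{1,10}.$$
If $H$ is abelian, then $I^2=0$. If $[H,H]$ is finite and central in $H$, then $I^2$ is finite and $I^3=0$. \hfill $\blacksquare$\\

The proof applies the hypothesis to a single group in each part. In (ii) and (iii), this group has larger nilpotency class than those used in \cite{Kr}, which makes no difference to the theorem. We also recover \cite[Theorem 2.3]{Kr}, again with no restriction on the ring.

\begin{theorem}\label{top}
Let $(X,G)$ be a compact $G$-space. Theorem \ref{main} remains true with `definable in $\M$' replaced throughout by `$*$-closed in $X$', or throughout by `$*$-closed in $X^{teq}$'.
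\end{theorem}
{\em Proof.} It suffices to see that $GL_{10}(R)$ and $UT_{10}(R)$ are $*$-closed when $R$ is. They are invariant over the same finite set as $R$. The operations of the compact ring $R$ have closed graphs, so they are continuous, and hence so is $\circ$. The set $UT_{10}(R)$ is clearly closed, while $GL_{10}(R)$ is a projection of the compact set $\{(P,Q): P\circ Q=Q\circ P=0\}$. \hfill $\blacksquare$

\section{Applications}

The results on $\omega$-categorical rings and small compact $G$-rings which \cite{Kr} derives from the transfer theorems follow from Theorems \ref{main} and \ref{top} in the same way. For instance, $\omega$-categorical groups without the strict order property are nilpotent-by-finite \cite[Theorem 1.2]{Ma}, so by Theorem \ref{main}(i) the same holds for rings.

We now go in the opposite direction, from rings to groups, and prove \cite[Theorem 3.15]{Kr}. This part is independent of Section 2.

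\begin{theorem}\label{converse}
Let $\M$ be an $\omega$-categorical structure in which all definable groups have connected components and all interpretable commutative rings are nilpotent-by-finite. Then the connected component of any solvable group definable in $\M$ is nilpotent. In particular, such a group is nilpotent-by-finite.
\end{theorem}

The assumption on rings enters through the next lemma, in which $\M$ is as in the theorem.

\begin{lemma}\label{action}
Let a connected, definable group $H$ act definably and by automorphisms on an interpretable abelian group $V$, with $[H,H]$ acting trivially. Then there is $k$ such that $(h_1-1)\cdots(h_k-1)V=0$ for all $h_1,\dots,h_k\in H$.
\end{lemma}
{\em Proof.} Let $H$, $V$ and the action be defined over a finite set $B$. The image of $H$ in $End(V)$ generates a commutative ring $\Lambda$. Fix $v\in V$. The group $R=\Lambda v\cong\Lambda/Ann_\Lambda(v)$ is a commutative ring with identity $v$, under the product $\lambda v\cdot\mu v=\lambda\mu v$. The graph of this product is the union of the $Bv$-definable sets
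$$\Big\{\Big(\sum_{i\leq m}\varepsilon_i g_iv,\ \sum_{j\leq n}\delta_j h_jv,\ \sum_{i,j}\varepsilon_i\delta_j g_ih_jv\Big): g_i,h_j\in H\Big\},$$
taken over all $m,n$ and all choices of signs $\varepsilon_i,\delta_j$. By Fact \ref{RN}, the ring $R$ is interpretable, so it has a nilpotent ideal $I$ of finite index.

Let $N\supseteq I$ be the ideal of all nilpotent elements of $R$. It is definable by Fact \ref{RN}. It is nilpotent, because $N/I$ is a finite, commutative nil ring; say $N^k=0$. The map $h\mapsto hv+N$ is a definable homomorphism from $H$ to the finite group of units of $R/N$, and it is trivial as $H$ is connected. Thus, $(h-1)v\in N$ for all $h\in H$, and so $v$ belongs to
$$V_k=\{w\in V: (h_1-1)\cdots(h_k-1)w=0\ \mbox{ for all }\ h_1,\dots,h_k\in H\}.$$

We have shown that $V$ is the union of the increasing chain of $B$-definable sets $V_k$. By Fact \ref{RN}, $V=V_k$ for some $k$. \hfill $\blacksquare$\\

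\noindent
{\em Proof of Theorem \ref{converse}.} We show that every connected, solvable, definable group $H$ is nilpotent, by induction on the derived length. The abelian case is trivial.

The subgroup $D=[H,H]$ is definable by Fact \ref{RN}. Its connected component $K$ is normal in $H$, since conjugation permutes the definable subgroups of finite index of $D$. The group $H/K$ has finite derived subgroup $D/K$, so its conjugacy classes are finite. Hence, for each $h\in H$, the definable subgroup $\{x\in H:[x,h]\in K\}$ has finite index in $H$, and therefore equals $H$. This shows that $D=K$ is connected. By the induction hypothesis, $D$ is nilpotent.

The terms $\{e\}=Z_0\leq\dots\leq Z_c=D$ of the upper central series of $D$ are definable and normal in $H$. The group $H$ acts by conjugation on each $Z_{i+1}/Z_i$, and $D$ acts trivially. In this module, $h-1$ sends $zZ_i$ to $[h,z]Z_i$. So, by Lemma \ref{action}, taking commutators with $H$ finitely many times carries $Z_{i+1}$ into $Z_i$. Since $[H,H]=Z_c$, the lower central series of $H$ reaches $\{e\}$. \hfill $\blacksquare$

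\end{document}
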